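\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\lra{\longrightarrow}
\def\R{\mathcal{R}}
\def\M{\mathcal{M}}
\def\UMod{\underline{\mathbf{Mod}}}
\def\wA{\widetilde{A}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\oh{\overline{h}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{prop}{section}
\numberwithin{lem}{section}

\begin{document}
\title{Simple modules and Weyl group actions on duplexes and
Nakajima varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\vspace{0.2in}
\centerline{\textbf{Introduction}}
\vspace{0.1in}

Nakajima \cite{N1} attached to a graph a family of varieties
$\M_\zeta(\bv,\bw)$, and found in their cohomology the weight spaces of
integrable modules over the corresponding Kac--Moody algebra. The Weyl
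group permutes these weight spaces. For generic $\zeta$ it also permutes
the varieties, through isomorphisms $\kappa_a$ indexed by the loopless
vertices $a$ and constructed by Lusztig \cite{Lu}, Maffei \cite{M} and
Nakajima \cite{N2}.

Frenkel, Khovanov and Schiffmann \cite{FKS} traced this symmetry to
homological algebra. They view a point of $\M_\zeta(\bv,\bw)$ as a
\emph{duplex} over a Frobenius algebra $A$, that is, as a $\Z/2\Z$-graded
module with an odd operator whose square is a central element. To a vertex
$a$ and a scalar $\lambda$ they associate a duplex of bimodules
$C_{a,\lambda}$, and hence a functor $\R_a$. Their main result
\cite[Theorems 1--3]{FKS} has two parts.
\begin{enumerate}
\item[i)] The $C_{a,\lambda}$ are invertible, commute for vertices that are
not adjacent, and satisfy
$$C_{a,\mu}\otimes C_{b,\lambda+\mu}\otimes C_{a,\lambda}\simeq
  C_{b,\lambda}\otimes C_{a,\lambda+\mu}\otimes C_{b,\mu}$$
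for vertices joined by one edge. The functors $\R_a$ thus give an action of
the braid group on stable and homotopy categories of duplexes, and an
action of the Weyl group when $\zeta$ is generic.
\item[ii)] For generic $\zeta$, the functor $\R_a$ induces $\kappa_a$ on
Nakajima varieties.
\end{enumerate}
The original proof consists of three separate eliminations. One is for the
inverse. One reduces the eight bimodules of a triple product to five, whose
differentials are then written out and compared. The last, for ii), passes
through a $6\times 6$ block matrix.

In this paper we obtain both parts from a single short computation, the
four formulas (\ref{four}), which prove ii). The reason is that
\emph{relations between the bimodule duplexes can be tested on the simple
$A$-modules} (Proposition~\ref{test}). A simple module is a point of a
Nakajima variety with $\bv=0$. Part i) therefore comes down, for all values
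of the parameters, to reflecting quiver data made of one-dimensional
spaces. The triple products of bimodules are never expanded.

\paragraph{}For $\zeta=0$ the braid relations go back to \cite{KS},
\cite{RZ}, \cite{ST}, \cite{HK}; Grant \cite{G} has another proof, by
periodic twists. Gorsky and Hogancamp \cite{GH} showed for Soergel
bimodules that homotopy equivalences of invertible complexes lift to their
curved deformations, and \cite{CLS} adapts this to Rickard complexes. That
approach takes the uncurved relations as input and adds an obstruction
argument. We need neither step. Reflections of modules over deformed
preprojective algebras were introduced in \cite{CH}. The version by
cokernels for arbitrary $\zeta$, which we use, is studied by Crawley-Boevey
and Kimura \cite{CK}, who prove its braid relations on such modules.

The idea of testing on simple modules is modelled on Linckelmann's theorem
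\cite{Li} that, for self-injective algebras, a stable equivalence of Morita
type which preserves simple modules is a Morita equivalence.
Proposition~\ref{test} is an elementary analogue for duplexes.
Lemma~\ref{cancel} is the usual Gaussian elimination, stated in this
setting in \cite[Proposition 4.1]{FKS}, and the cancellations made in
Proposition~\ref{reflect} are those of \cite[Section 7]{FKS}. What is new
is the reduction of i) to that proposition.

\paragraph{}Sections 1 and 2 contain the definitions and the elimination
lemma. Part ii) is proved in Section 3 and part i) in Section 4. Beyond
definitions, we assume only textbook facts on modules over Frobenius
algebras. The reformulations for affine graphs in
\cite[Sections 8--9]{FKS} are not discussed.

\section{Nakajima varieties and reflections}

\paragraph{1.1.} Fix a finite graph with vertex set $I$, possibly with
loops and multiple edges. Let $H$ be the set of its oriented edges. An edge
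$h\in H$ runs from $o(h)$ to $i(h)$, and $\oh$ is its reverse. Fix signs
$\epsilon(h)=\pm1$ with $\epsilon(\oh)=-\epsilon(h)$.

Let $V$ and $W$ be $I$-graded vector spaces of finite dimensions $\bv$ and
$\bw$. A \emph{datum} $(B,i,j)$ consists of linear maps
$B_h:V_{o(h)}\to V_{i(h)}$, $i_a:W_a\to V_a$ and $j_a:V_a\to W_a$. Put
$T_a=W_a\oplus\bigoplus_{o(h)=a}V_{i(h)}$ and collect the maps at $a$ into
$$x_a=\big(j_a,(B_h)\big):V_a\to T_a,\qquad
  y_a=\big(i_a,(\epsilon(h)B_{\oh})\big):T_a\to V_a.$$
For $\zeta\in\C^I$, a \emph{$\zeta$-datum} is a solution of the moment map
equations
\begin{equation}\label{moment}
 y_ax_a=i_aj_a+\sum_{o(h)=a}\epsilon(h)B_{\oh}B_h=\zeta_a\qquad(a\in I).
\end{equation}
Call $\zeta$ \emph{generic} if its coordinates are linearly independent
over $\Z$. In that case the points of the Nakajima variety
$\M_\zeta(\bv,\bw)$ are the orbits of $G_V=\prod_aGL(V_a)$ on
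$\zeta$-data. The real parameter of \cite{N1} then plays no role.

\paragraph{1.2.} Let $a$ be a loopless vertex. The reflection $s_a$ acts on
$\C^I$ by $(s_a\zeta)_a=-\zeta_a$ and $(s_a\zeta)_b=\zeta_b+n_{ab}\zeta_a$
for $b\neq a$, where $n_{ab}$ counts the edges joining $a$ and $b$.

Take a $\zeta$-datum with $x_a$ injective. Its \emph{reflection at $a$} is
obtained as follows. Replace $V_a$ by $V_a'=T_a/x_aV_a$. Keep $i_b,j_b$ for
$b\ne a$, and keep $B_h$ for edges not meeting $a$. Define the other maps
by
\begin{equation}\label{kappa}
 y_a':T_a\to V_a'\ \text{ is the projection},\qquad
 x_a'y_a'=x_ay_a-\zeta_a.
\end{equation}
This makes sense because $x_ay_a-\zeta_a$ kills $x_aV_a$. The result is an
$s_a\zeta$-datum, as will follow from Proposition~\ref{reflect}.

If $\zeta_a\neq0$, then $x_a$ is automatically injective,
$T_a=x_aV_a\oplus\ker y_a$, and $x_a'$ maps $V_a'$ isomorphically onto
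$\ker y_a$. So $y_a$ identifies $T_a/x_a'V_a'$ with $V_a$, and a second
reflection returns the original datum. For generic $\zeta$ we get a
bijection
$$\kappa_a:\M_\zeta(\bv,\bw)\lra\M_{s_a\zeta}(\bv',\bw),\qquad
 \bv'=\dim V'.$$
It is the map of Lusztig, Maffei and Nakajima, denoted by $\kappa_{s_a}$ in
\cite[1.6]{FKS}. (The scalar $\lambda_a$ appearing there is $-\zeta_a$.)

\section{Stable equivalence of duplexes}

\paragraph{2.1.} The algebra $A$ has a basis $e_a$, $h$, $X_a$
($a\in I$, $h\in H$), in degrees $0,1,2$. The $e_a$ are orthogonal
idempotents with sum $1$, and $h=e_{o(h)}he_{i(h)}$, $X_a=e_aX_ae_a$. The
only nonzero products of basis elements of positive degree are
$$h\oh=\epsilon(h)X_{o(h)}.$$
From now on degrees are taken modulo $2$, and all modules, submodules and
complements are graded. We identify $\zeta\in\C^I$ with the central element
$\sum_a\zeta_aX_a$, and put $X=\sum_aX_a$.

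Let $P_a=Ae_a$ and ${}_aP=e_aA$. Let $S_a$ be the simple module at $a$,
placed in odd degree. Up to parity, $AX=\bigoplus_a\C X_a$ is the sum of
the $S_a$. The algebra $A$ is Frobenius, so projectives and injectives
coincide, both for modules and for bimodules. The socle of a projective
module $P$ is $XP$, and that of a projective bimodule $Q$ is $XQX$.

\paragraph{2.2.} A \emph{$\zeta$-duplex} is an $A$-module $M$ with an odd
$A$-linear map $d$ such that $d^2=\zeta$. Equivalently, it is a module over
$\wA_\zeta=A[d]/(d^2-\zeta)$. The \emph{stable category} $\UMod(\zeta)$ is
the quotient of the category of $\zeta$-duplexes by the morphisms that
factor through a projective $\wA_\zeta$-module. The \emph{homotopy
category} $\mathcal K(\zeta)$ is the quotient by the morphisms
$d\eta+\eta d$, with $\eta$ odd and $A$-linear.

In \cite{FKS} the differential supercommutes with $A$ and has square $c$.
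Composing it with the parity operator $(-1)^{\deg}$ turns it into a
differential in our sense, with $\zeta=-c$. This identifies the stable and
homotopy categories of \cite{FKS} with ours.

A \emph{bimodule duplex from $\zeta$ to $\zeta'$} is a pair of
finite-dimensional bimodules, projective on each side, with even bimodule
maps
$$\stackrel{d}{\lra}F^1\stackrel{d}{\lra}F^0\stackrel{d}{\lra},
 \qquad d^2f=\zeta'f-f\zeta.$$
Subbimodules of $F=F^0\oplus F^1$ are understood to respect this
decomposition, and homotopies are even maps exchanging $F^0$ and $F^1$. Let
$N$ be a $\zeta$-duplex, or a bimodule duplex ending at $\zeta$. Then
$F\otimes N=F\otimes_AN$ is an object of the same kind for $\zeta'$, with
$$d(f\otimes n)=df\otimes n+(-1)^rf\otimes dn\qquad(f\in F^r).$$
When $N$ is a duplex, the parity of $F^1\otimes N$ is shifted by one. The
unit for this product is $A$, with $A^0=A$ and $A^1=0$.

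\paragraph{2.3.} Call a duplex (or bimodule duplex) \emph{negligible} if it
is projective as a module (or bimodule) and has a homotopy $\eta$ with
$d\eta+\eta d=1$. The negligible duplexes are exactly the projective
$\wA_\zeta$-modules. Indeed, $\wA_\zeta$ is negligible, and for negligible
$M$ the map $m\mapsto d\otimes\eta m+1\otimes\eta dm$ splits the surjection
$\wA_\zeta\otimes_AM\to M$.

Write $N\simeq N'$ if $N$ and $N'$ become isomorphic after adding
negligible summands. A tensor product with a negligible factor is
negligible, so tensor products respect $\simeq$. It follows that
$F\otimes-$ acts on both the stable and the homotopy categories, and that
\emph{$F\simeq G$ gives an isomorphism of functors on both}.

\begin{lem}\label{cancel}
Let $N$ be a duplex or a bimodule duplex, and $L$ a finite-dimensional
projective submodule or subbimodule, with socle $Y$. Suppose that $d$ is
injective on $Y$ and $Y\cap dY=0$. Then $K=L+dL$ is isomorphic to
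$L\oplus L$ up to shift, and is a negligible direct summand of $N$. In
particular $N\simeq N/K$.
\end{lem}
\noindent\emph{Proof.} The map $L\oplus L\to N$, $(l,l')\mapsto l+dl'$, is
injective on the socle, hence injective. Its image $K$ is $d$-stable
because $d^2L\subset L$. Since $L$ is an injective module, the map
$l+dl'\mapsto l'$ extends to a homotopy $\eta:N\to L$. Then $d\eta+\eta d$
commutes with $d$, takes values in $K$, and is the identity on $K$. \qed

\section{Reflection functors on Nakajima varieties}

\paragraph{3.1.} Consider the $A$-module
$$M=\bigoplus_b\,(P_b\otimes_\C V_b\ \oplus\ S_b\otimes_\C W_b).$$
Identify $V_b$ with $e_b\otimes V_b$ and $W_b$ with $S_b\otimes W_b$. Then
$e_bM=V_b\oplus T_b\oplus X_bV_b$, where the odd part
$T_b=W_b\oplus\bigoplus_{o(h)=b}hV_{i(h)}$ is the space of 1.1. The socle
of $M$ is $XV\oplus W$. To give an odd $A$-linear map $d$ on $M$ is to give
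arbitrary maps $V_b\to T_b$ and $W_b\to X_bV_b$, that is, a datum
$(B,i,j)$. The relation $h\oh=\epsilon(h)X_{o(h)}$ then yields
\begin{equation}\label{dxy}
 dv=x_bv,\qquad dt=X_by_bt\qquad(v\in V_b,\ t\in T_b).
\end{equation}
So $d^2=\zeta$ is equivalent to (\ref{moment}). We call the resulting
duplex the \emph{Nakajima duplex} of the $\zeta$-datum.

A \emph{framing} of a duplex $N$ is a family of isomorphisms
$W_b\to\underline{\mathrm{Hom}}_A(S_b,N)$, where the right side is taken in
the stable category of $A$-modules. A Nakajima duplex $M$ has a
tautological framing. Indeed $W$ is the odd part of its socle, while a map
$S_b\to M$ factoring through a projective lands in the even space $XM$ and
so vanishes. The next statement is the realization of Nakajima varieties
given in \cite[Proposition 5.3]{FKS}.

\begin{prop}\label{points}
Two framed Nakajima duplexes with the same $V$ and $W$ are isomorphic in
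$\UMod(\zeta)$ if and only if their data lie in one $G_V$-orbit. For
generic $\zeta$, their isomorphism classes are therefore the points of
$\M_\zeta(\bv,\bw)$.
\end{prop}
\noindent\emph{Proof.} Conjugate data give isomorphic framed duplexes.
Conversely, let a morphism $\varphi$ represent a stable isomorphism that
respects the framings. On a Nakajima duplex $Xd=0$, so null-homotopic maps
vanish on $XM=XV$. Hence $\varphi$ acts on $XV\cong V$ by some $g\in G_V$.
Thus $\varphi v\in gv+XV$ for $v\in V$, and $\varphi$ is the identity on
$W$. Evaluating $\varphi d=d\varphi$ on $V$ and $W$ shows that $g$ carries
one datum to the other. \qed

\paragraph{3.2.} Let $a$ be loopless and $U_a=P_a\otimes_\C{}_aP$. Let
$m_a:U_a\to A$ be the multiplication, and define $\Delta_a:A\to U_a$ by
$$\Delta_a(1)=X_a\otimes e_a+e_a\otimes X_a+
 \sum_{o(h)=a}\epsilon(h)\,\oh\otimes h.$$
This is a bimodule map: for $o(h)=a$, multiplying $\Delta_a(1)$ on either
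side by $h$ gives $X_a\otimes h$, and by $\oh$ gives $\oh\otimes X_a$,
while other edges kill it. For $\lambda\in\C$ put
$$C_{a,\lambda}=\{\stackrel{\Delta_a}{\lra}U_a
   \stackrel{\lambda m_a}{\lra}A\stackrel{\Delta_a}{\lra}\},\qquad
  C'_{a,\lambda}=\{\stackrel{\lambda\Delta_a}{\lra}U_a
   \stackrel{m_a}{\lra}A\stackrel{\lambda\Delta_a}{\lra}\},$$
with $A$ in position $0$. Rescaling $U_a$ shows that
$C_{a,\lambda}\cong C'_{a,\lambda}$ for $\lambda\neq0$. We have
$m_a\Delta_a(1)=2X_a-\sum_{o(h)=a}X_{i(h)}$ and
$\Delta_am_a(u)=X_au+uX_a$. So both are bimodule duplexes from $\zeta$ to
$s_a\zeta$ whenever $\zeta_a=-\lambda$.

For a $\zeta$-duplex $M$ set $\R_aM=C_{a,-\zeta_a}\otimes M$. Explicitly,
$\R_aM=M\oplus(P_a\otimes_\C e_aM)$ with the second summand shifted, and
the differential is
\begin{equation}\label{D}
\begin{aligned}
 Dm&=dm+X_a\otimes e_am+e_a\otimes X_am+
       \sum_{o(h)=a}\epsilon(h)\,\oh\otimes hm,\\
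 D(p\otimes m)&=-\zeta_a\,pm-p\otimes dm.
\end{aligned}
\end{equation}
This is the functor $\R_a$ of \cite{FKS}: after the sign change of 2.2, the
two are identified by the identity of $M$ and the parity operator of
$P_a\otimes e_aM$. Since $P_a\otimes e_aM$ is projective, a framing of $M$
is also a framing of $\R_aM$.

\begin{prop}\label{reflect}
Let $\zeta$ be arbitrary, and let $M$ be the Nakajima duplex of a
$\zeta$-datum with $x_a$ injective. Then $\R_aM\simeq M'$, where $M'$ is
the Nakajima duplex of the reflected datum. The equivalence respects the
framings.
\end{prop}
\noindent\emph{Proof.} Write $x,y$ for $x_a,y_a$. Since $a$ is loopless,
the sum over $h$ in (\ref{D}) vanishes on $e_aM$. For $v\in V_a$ and
$t\in T_a$ we get from (\ref{dxy})
\begin{equation}\label{four}
\begin{aligned}
 Dv&=xv+X_a\otimes v+e_a\otimes X_av, &
 D(e_a\otimes v)&=-\zeta_av-e_a\otimes xv,\\
 Dt&=X_ayt+X_a\otimes t, &
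 D(e_a\otimes t)&=-\zeta_at-e_a\otimes X_ayt.
\end{aligned}
\end{equation}
Let $L=AV_a\oplus(P_a\otimes V_a)$. Its socle consists of the elements
$X_av+X_a\otimes v'$, and by the first row $D$ sends such an element to
$X_a\otimes(X_av-xv')$ modulo $L$. As $x$ is injective,
Lemma~\ref{cancel} applies, and $\R_aM\simeq M':=\R_aM/(L+DL)$.

By the first row again, $M'$ is obtained from $\R_aM$ by imposing
$$v=0,\qquad e_a\otimes v=0,\qquad e_a\otimes xv=0,\qquad
  e_a\otimes X_av=-xv.$$
The last relation just eliminates the summand $P_a\otimes X_aV_a$. Hence
$$M'=M/AV_a\ \oplus\ P_a\otimes(T_a/xV_a),$$
a Nakajima duplex with $V_a'=T_a/xV_a$ and with the same $W$. In $M'$ the
second row of (\ref{four}) reads
$$Dt=X_a\otimes t,\qquad D(e_a\otimes t)=(xy-\zeta_a)t.$$
By (\ref{dxy}), these are the two conditions (\ref{kappa}). Finally, for
$b\neq a$ the map $D-d$ sends $V_b\oplus W_b$ into $P_a\otimes T_a$. So
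$i_b$, $j_b$ and the $B_h$ not meeting $a$ are unchanged. The quotient map
is the identity on $W$. \qed

\vspace{.1in}
For generic $\zeta$ we have $y_ax_a=\zeta_a\neq0$, so $x_a$ is always
injective. Propositions \ref{points} and \ref{reflect} now give
\cite[Theorem 3]{FKS}.

\begin{theorem}\label{T1}
For generic $\zeta$, the functor $\R_a$ induces a bijection
$\M_\zeta(\bv,\bw)\to\M_{s_a\zeta}(\bv',\bw)$, and this bijection is
$\kappa_a$.
\end{theorem}

\section{Braid relations in categories of duplexes}

\paragraph{4.1.} Call a bimodule duplex $F$ \emph{admissible} if
$F=A\oplus Q$ as a bimodule, with $A\subset F^0$ and $Q$ projective. The
duplexes $C_{a,\lambda}$ and $C'_{a,\lambda}$ are admissible, and so are
all their tensor products. We regard each $S_k$ as the Nakajima duplex with
$V=0$ and $W=W_k=\C$. It is a $\zeta$-duplex for every $\zeta$.

\begin{prop}\label{test}
Let $F$ be an admissible bimodule duplex from $\zeta$ to $\zeta$. If
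$F\otimes S_k\simeq S_k$ for all $k\in I$, then $F\cong A\oplus K$ with $K$
negligible.
\end{prop}
\noindent\emph{Proof.} As $F$ is flat on the right, $FX\cong F\otimes AX$.
By hypothesis this duplex is homotopy equivalent to $AX$. Multiplying on
the left by $X$, we find that the complex $XFX$ is homotopy equivalent to
$XAX=0$, hence acyclic.

Now $XFX=XQX$ is the socle of $Q$. Let $Y$ be a complement to the cycles in
this semisimple bimodule. Then $d$ is injective on $Y$, and
$XQX=Y\oplus dY$. Apply Lemma~\ref{cancel} to an injective hull
$L\subset Q$ of $Y$. We obtain a negligible summand $K$ of $F$ with the
same socle as $Q$. The projection $K\to Q$ along $A$ is the identity on
socles, and both bimodules are injective, so it is an isomorphism.
Therefore $A\to F/K$ is an isomorphism of bimodules. The differential of
$F/K$ vanishes because $(F/K)^1=0$. \qed

\paragraph{4.2.} For $k\neq a$ we have $e_aS_k=0$, so that
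\begin{equation}\label{fix}
 C_{a,\lambda}\otimes S_k=S_k=C'_{a,\lambda}\otimes S_k.
\end{equation}
Each relation below thus needs to be tested on only one or two simple
modules.

\begin{prop}\label{inverse}
For every $\lambda\in\C$,
$$C_{a,\lambda}\otimes C'_{a,-\lambda}\simeq A\simeq
  C'_{a,-\lambda}\otimes C_{a,\lambda}.$$
\end{prop}
\noindent\emph{Proof.} The duplex $C'_{a,-\lambda}\otimes S_a$ is a
Nakajima duplex with $V=V_a=\C$, in which $x_a:V_a\to T_a=W_a$ is the
identity. Its reflection at $a$ has $V'=0$, so it is $S_a$. The first
equivalence follows from Propositions \ref{reflect} and \ref{test} and from
(\ref{fix}).

The algebra $A$ has an anti-automorphism that fixes $e_b$, $X_b$ and
exchanges $h$ with $\oh$. Using it to swap the two sides of a bimodule
reverses tensor products. It preserves $C_{a,\lambda}$ and
$C'_{a,-\lambda}$, since it preserves $m_a$ and $\Delta_a(1)$. So it turns
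the first equivalence into the second. \qed

\begin{prop}\label{braid}
Let $a\neq b$ be loopless vertices and $\lambda,\mu\in\C$. If $n_{ab}=0$,
then $C_{a,\lambda}\otimes C_{b,\mu}\cong C_{b,\mu}\otimes C_{a,\lambda}$.
If $n_{ab}=1$, then
$$C_{a,\mu}\otimes C_{b,\lambda+\mu}\otimes C_{a,\lambda}\simeq
  C_{b,\lambda}\otimes C_{a,\lambda+\mu}\otimes C_{b,\mu}.$$
\end{prop}
\noindent\emph{Proof.} If $n_{ab}=0$, then
$U_a\otimes_AU_b=U_b\otimes_AU_a=0$. Both products consist of $A$ and
$U_a\oplus U_b$, with the maps $(\Delta_a,\Delta_b)$ and
$\lambda m_a+\mu m_b$.

Let $n_{ab}=1$, and let $h$ be the edge from $a$ to $b$. Denote the two
sides by $F$ and $G$. If $\zeta_a=-\lambda$ and $\zeta_b=-\mu$, they
represent $\R_a\R_b\R_a$ and $\R_b\R_a\R_b$, and both go from $\zeta$ to
$\zeta'=s_as_bs_a\zeta=s_bs_as_b\zeta$. It suffices to prove
\begin{equation}\label{goal}
 F\otimes S_k\simeq G\otimes S_k\qquad(k\in I).
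\end{equation}
Indeed, $G$ has an admissible two-sided inverse $G'$ by
Proposition~\ref{inverse}. Given (\ref{goal}), Proposition~\ref{test}
yields $G'\otimes F\simeq A$, whence $F\simeq G$.

By (\ref{fix}) and symmetry we may take $k=a$. Call a datum \emph{special}
if $W=W_a$ and $V=V_a\oplus V_b$, these three spaces are lines, and
$B_hi_a\neq0$. All special $\zeta'$-data are isomorphic: once we rescale so
that $i_a=B_h=1$, equation (\ref{moment}) at $b$ determines $B_{\oh}$, and
at $a$ it determines $j_a$. By Proposition~\ref{reflect}, it remains to see
that the reflections on each side of (\ref{goal}) lead from $S_a$ to a
special datum.

Start from $S_a$, with any parameter. Reflection at $a$ gives $V_a=W_a$ and
$i_a=1$. Reflection at $b$ then gives $V_b=V_a$ and $B_h=\pm1$, a special
datum. Since $\R_bS_a=S_a$, this settles the case of $G$. For $F$ we
reflect a special datum once more at $a$. The map
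$x_a=(j_a,B_h):V_a\to W_a\oplus V_b$ is injective, and its cokernel is a
line. The component $W_a\to V_b$ of (\ref{kappa}) reads
$B_h'i_a'=B_hi_a$. So the new datum is special as well. \qed

\paragraph{4.3.} By 2.3, Propositions \ref{inverse} and \ref{braid} pass
from bimodule duplexes to functors. Recalling that
$C'_{a,\lambda}\cong C_{a,\lambda}$ for $\lambda\neq0$, we arrive at
\cite[Theorems 1 and 2]{FKS}.

\begin{theorem}\label{T2}
For every $\zeta\in\C^I$ and every loopless vertex $a$, the functors
$$\R_a:\UMod(\zeta)\to\UMod(s_a\zeta),\qquad
  \R_a:\mathcal K(\zeta)\to\mathcal K(s_a\zeta)$$
are equivalences. On both families of categories,
\begin{align*}
 \R_a\R_b&\cong\R_b\R_a &&\text{if } n_{ab}=0,\\
 \R_a\R_b\R_a&\cong\R_b\R_a\R_b &&\text{if } n_{ab}=1,\\
 \R_a\R_a&\cong\mathrm{Id} &&\text{if } \zeta_a\neq0.
\end{align*}
Thus the braid group acts on the categories indexed by the Weyl group orbit
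of $\zeta$. The action factors through the Weyl group if no point of the
orbit is fixed by a simple reflection, and in particular if $\zeta$ is
generic.
\end{theorem}

\noindent\textbf{Remark.} The equivalence in Proposition~\ref{test} is the
identity on the summand $A$. Hence the isomorphisms of Theorem~\ref{T2}
respect framings. Together with Theorem~\ref{T1}, this reproves the Coxeter
relations for the maps $\kappa_a$ when $\zeta$ is generic.

\end{document}
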